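\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{tabularx}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problemdef}[3]{
\begin{center}\fbox{
\begin{minipage}{0.95\textwidth}
\noindent #1
\vspace{5pt}\\
\setlength{\tabcolsep}{3pt}
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & #2 \\
Task: & #3
\end{tabularx}
\end{minipage}}
\end{center}}

\newcommand{\PU}{\ensuremath{P|\mathrm{pmtn}|\sum U_j}\xspace}
\newcommand{\PWU}{\ensuremath{P|\mathrm{pmtn},p_j=p|\sum w_jU_j}\xspace}
\newcommand{\PWT}{\ensuremath{P|\mathrm{pmtn},p_j=p|\sum w_jT_j}\xspace}
\newcommand{\OWU}{\ensuremath{O|p_{ij}=1|\sum w_jU_j}\xspace}
\newcommand{\OWT}{\ensuremath{O|p_{ij}=1|\sum w_jT_j}\xspace}
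\newcommand{\DE}{\textsc{Daily Exchange}\xspace}
\newcommand{\TS}{\textsc{Tight Selection}\xspace}
\newcommand{\room}{\operatorname{room}}

\title{Preemptively Minimizing the Number of Tardy Jobs\\ Is Strongly NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of preemptively scheduling $n$ jobs on $m$ identical machines so that as few jobs as possible miss their deadlines. Lawler proved it weakly NP-hard in 1983, which left open whether it can be solved in pseudo-polynomial time. We show that it is strongly NP-hard, even if all processing times are almost equal. We also determine its dependence on $m$ up to an additive constant in the exponent: for fixed $m$ it can be solved in $O(n^{m+1})$ time, improving on $O(n^{3m-3})$, while $O(n^{m-2-\varepsilon})$ time would refute the Strong Exponential Time Hypothesis. Our reduction makes the machines act as clients that are served once per day over a long period of days. It further shows that minimizing the weighted number of tardy jobs and minimizing the total weighted tardiness are strongly NP-hard, both for preemptive jobs of equal length and in open shops with unit-time operations.
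\end{abstract}

\section{Introduction}

Meeting as many deadlines as possible is among the oldest objectives in scheduling. On a single machine, Moore's algorithm~\cite{Moore} minimizes the number of tardy jobs in $O(n\log n)$ time. On parallel machines the problem contains \textsc{Bin Packing}, but this source of hardness disappears if jobs may be interrupted and resumed on any machine. Indeed, one can then test in polynomial time whether a given set of jobs can be on time~\cite{Horn}, and it only remains to choose the set. The resulting problem is denoted by \PU in the notation of Graham et al.~\cite{Graham}.

Lawler~\cite{Lawler79} solved this problem in $O(n^{3m-3})$ time for every fixed number $m\ge3$ of machines, and Lawler and Martel~\cite{LM} solved it in $O(n^3)$ time for $m=2$. Both algorithms allow machines of different speeds. If $m$ is part of the input, then the problem is NP-hard~\cite{Lawler83}, but the proof uses exponentially large numbers. To the best of our knowledge, it has remained open since then whether there is a pseudo-polynomial algorithm, and also whether $m$ has to appear in the exponent. Strong NP-hardness is known if one adds unrelated machines~\cite{Sitters} or release dates~\cite{Kravchenko}. Recent lower bounds in terms of $m$~\cite{BDW,HM} concern non-preemptive scheduling; see~\cite{MB} for a survey of parameterized scheduling.

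We answer both questions with a reduction that resembles the work of Heeger et al.~\cite{Equitable} on equitable scheduling. In their model, a set of clients is served over a period of days, with one job per client and day. Each day is easy by itself, and hardness arises because the same clients return. Their reductions exploit this by giving the days different roles: some days select a solution and other days validate it. Ours has a similar structure, for a problem whose input has neither clients nor days. We cut the time axis into days and let each machine play a client that has exactly one job on time per day. The position of this job encodes a number, which the client carries over to the next day.

The main obstacle is that unused capacity can be saved for later, so nothing seems to force one day to continue where the previous one stopped. We overcome this by stretching the time axis with a convex function. Saving capacity then causes a strict loss, and an optimal solution has to use up all capacity at every point where the slope of the function increases.

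\subsection{Three Scheduling Variants}

Each job $j\in\{1,\ldots,n\}$ has a \emph{processing time} $p_j$, a \emph{deadline} $d_j$, and a \emph{weight} $w_j$, all positive integers. All jobs are available at time $0$. At any time, a machine processes at most one job and a job runs on at most one machine. We write $x^+=\max\{x,0\}$. A job with completion time $C_j$ has \emph{tardiness} $T_j=(C_j-d_j)^+$, and we let $U_j=1$ if $T_j>0$ and $U_j=0$ otherwise. A set of jobs is \emph{feasible} if some schedule completes all of its jobs by their deadlines. Since tardy jobs can be moved to the end, our main problem reads as follows.

\problemdef{\textsc{Preemptive Tardy Jobs} (\PU):}
{A set of $n$ jobs with processing times and deadlines, a number $m$ of identical machines, and an integer $K$.}
{Decide whether there is a feasible set of at least $K$ jobs.}

We treat three variants.
\begin{itemize}
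\item The first variant, with \emph{unit weights}, is the problem just defined.
\item In the second variant the jobs have \emph{equal processing times} and arbitrary weights. The problem \PWU is weakly NP-hard~\cite{BK}, and it is polynomial for unit weights or fixed $m$; see~\cite{TenNotes}. We know of no hardness result for \PWT.
\item The third variant is the \emph{unit-time open shop}. Here each job needs one uninterrupted time unit on every machine, in any order, and the input lists all operations. Both $\sum U_j$ and $\sum T_j$ can be minimized in polynomial time~\cite{LB}, and so can $\sum w_jU_j$ for fixed $m$~\cite{BJTW}. As far as we know, the complexity of \OWU and \OWT was open.
\end{itemize}

We use standard notions from parameterized complexity~\cite{Cygan}. The class XNLP consists of the problems with parameter $k$ that can be decided nondeterministically in $f(k)|x|^{O(1)}$ time and $f(k)\log|x|$ space. An XNLP-hard problem is W[$t$]-hard for every $t$~\cite{BGNS}, and thus unlikely to be fixed-parameter tractable. By ETH and SETH we denote the Exponential Time Hypothesis and its strong version~\cite{IP}. SETH implies that for no $\varepsilon>0$ can satisfiability of CNF formulas with $v$ variables and $h$ clauses be decided in $2^{(1-\varepsilon)v}(v+h)^{O(1)}$ time.

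\subsection{Our Results}

\begin{itemize}
\item \PU is strongly NP-hard, even if the processing times differ by a factor of at most $1+\delta$, for any fixed $\delta>0$. With numbers in unary, it is XNLP-complete for the parameter $m$. For fixed $m$ we solve it in $O(n^{m+1})$ time, and we show that $O(n^{m-2-\varepsilon})$ time is impossible under SETH.
\item \PWU and \PWT are strongly NP-hard and XNLP-hard for the parameter $m$. For the first problem we obtain the same two bounds on the exponent as above.
\item \OWU and \OWT are strongly NP-hard.
\end{itemize}

\section{Clients and Days}

This section contains the part that all our reductions share. We first express feasibility in terms of intervals. Then we introduce a problem about clients and days, prove it hard, and translate it into intervals.

\subsection{Feasible Sets}

We may discard jobs with $p_j>d_j$. Let $s_j=d_j-p_j$, and identify job $j$ with the interval $I_j=[s_j,d_j]$. For a multiset $S$ of intervals, the \emph{excess} at time $t\ge0$ is
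\[
F_S(t)=\sum_{I\in S}\bigl|I\cap[0,t]\bigr|-mt .
\]
This function is continuous and piecewise linear. Its slope is the number of intervals covering the current time minus $m$. The following criterion goes back to Horn~\cite{Horn}; we include a proof. A \emph{slot} is an interval $[t-1,t]$ for a positive integer $t$.

\begin{lemma}\label{lem:horn}
For a set $S$ of jobs, the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is feasible.
\item[(b)] $F_S(t)\le0$ for all $t\ge0$.
\item[(c)] Each $j\in S$ can be given $p_j$ distinct slots in $[0,d_j]$ so that no slot holds more than $m$ jobs.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (c) implies (a). A job $j$ that is on time receives at least $|I_j\cap[0,t]|$ units of processing before time $t$, so (a) implies (b).

Assume (b) and give each job the slots of $I_j$. Then for every $h$, the first $h$ slots hold at most $mh$ units in total. We maintain this invariant. Suppose that slot $t$ is the first one holding more than $m$ jobs. By the invariant, there is a last slot $t'<t$ holding fewer than $m$ jobs. The slots strictly between $t'$ and $t$ hold exactly $m$ jobs, so for $t'\le h<t$ the first $h$ slots hold at most $mh-1$ units. Some job occupies slot $t$ but not slot $t'$, and we move it from $t$ to $t'$. This keeps the invariant and lowers the total overload. Repeating the step yields (c).
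\end{proof}

\subsection{Selection Days and Validation Days}

In the following problem each client holds a number on each day. Overnight, neighboring clients may redistribute their numbers.

\problemdef{\DE:}
{There are $m\ge2$ clients and $q\ge2$ days. For each client $i$ and day $\ell$, a nonempty set $A_{i,\ell}\subseteq\{0,\ldots,V\}$, where $V\ge1$ and $|A_{i,1}|=|A_{i,q}|=1$. For each \emph{night} $\ell\in\{1,\ldots,q-1\}$, a partition of $\{1,\ldots,m\}$ into \emph{groups} of consecutive clients.}
{Find values $x_{i,\ell}\in A_{i,\ell}$ with $\sum_{i\in G}x_{i,\ell}=\sum_{i\in G}x_{i,\ell+1}$ for every night $\ell$ and every group $G$ of that night.}

We show that \DE can simulate simple programs. A \emph{program} operates on $b$ \emph{banks} of $k$ \emph{registers} each. Every register holds a value in $\{0,\ldots,N-1\}$, initially $0$. The program is a sequence of $L$ instructions of two kinds.
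\begin{itemize}
\item A \emph{reload} of a bank assigns values of our choice to the registers of this bank.
\item A \emph{test} specifies a set $B_\rho\subseteq\{0,\ldots,N-1\}$ for each register $\rho$. It passes if at least one register $\rho$ holds a value in $B_\rho$.
\end{itemize}
The program \emph{accepts} if the values can be chosen so that all tests pass.

\begin{lemma}\label{lem:exchange}
Given a program, one can construct an instance of \DE with $m=b(k+2)$, $q\le mL+2$, $|A_{i,\ell}|\le2(kN+1)$, and $V=O(m^4N^2)$ that has a solution if and only if the program accepts.
\end{lemma}

\begin{proof}
We represent each bank by $k+2$ consecutive clients. The first $k$ of them are its registers, and the last two are its \emph{balancers}. A \emph{state} of a client is a pair $(a,\tau)$, where $a\in\{0,\ldots,kN\}$ is its \emph{data} and $\tau\in\{0,1\}$ is its number of \emph{tokens}. Let $\beta=mkN+1$. Client $i$ encodes the state $(a,\tau)$ by the number
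\[
\tau+(m+1)\cdot a\cdot\beta^{\,i\bmod 2}.
\]
No carries occur when such numbers are added. Hence a group preserves its sum if and only if it preserves three quantities: its number of tokens, the total data of its even clients, and the total data of its odd clients.

In the \emph{initial state}, all registers have data $0$, all balancers have data $kN$, and client~1 has the only token. On day~1 we allow only the initial state. We then go through the instructions and append nights and days as follows. Unless stated otherwise, all states are allowed.

\smallskip
\noindent\emph{Selection days:} For a reload we append one night and one day. In this night the reloaded bank forms one group, and every other client forms a group by itself.

\smallskip
\noindent\emph{Validation days:} For a test we append $m$ nights, each followed by a day. The nights alternate between the partitions $\{1,2\},\{3,4\},\ldots$ and $\{1\},\{2,3\},\{4,5\},\ldots$, where client $m$ stays alone if it has no partner. On the last of these days, a client may have a token only if it is a register $\rho$ whose data lies in $B_\rho$.

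\smallskip
\noindent\emph{Last day:} We append a night in which all clients form one group, and a day on which only the initial state is allowed.

\smallskip
$(\Rightarrow)$: Consider a solution. There is exactly one token on each day. In the nights of a test, each group has at most one client of each parity, so nobody's data changes. In the night of a reload, only the data of the reloaded bank can change. Thus the data of the registers describes a run of the program, where we read data larger than $N-1$ as $0$. On the last day of each test, the holder of the token shows that the test passes.

$(\Leftarrow)$: Consider an accepting run, and let the data of each register be its current value. The two balancers of a bank have different parities. Each of them holds $kN$ minus the total data of the bank's registers of its own parity. Then the even clients of a bank always have total data $kN$, and so do the odd clients. Hence the reloads and the last night preserve the data sums. During a test, the token moves to a register that makes the test pass. It waits for at most one night and then advances by one client per night, so $m$ nights suffice. In the last night it returns to client~1.
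\end{proof}

\subsection{From Days to Intervals}

We next show how equalities at prescribed times let a single family of intervals simulate all clients and days.

\problemdef{\TS:}
{Integers $D\ge m\ge2$, a multiple $H$ of $D$, a multiset $\mathcal I$ of $n\ge mH/D$ intervals of length $D$ with integer endpoints in $[0,H]$, and integer \emph{checkpoints} $0<c_1<\dots<c_r=H$.}
{Find a \emph{tight} multiset $S\subseteq\mathcal I$, that is, one with $F_S(t)\le0$ for all $t\in[0,H]$ and $F_S(c_h)=0$ for all $h$.}

\begin{lemma}\label{lem:tight}
Given an instance of \DE, one can construct an equivalent instance of \TS with the same $m$ and with $n=2m+\sum_{i,\ell}|A_{i,\ell}|$, $r\le n$, and $H=O(m^4q^2V)$.
\end{lemma}

\begin{proof}
Let $Z=(qm+1)V$ and $R=2mZ+2$. We first define a \emph{drift} $g_{i,\ell}$, starting with $g_{i,1}=0$. If a group of night $\ell$ has at least two clients, then from day $\ell$ to day $\ell+1$ the drift of its first client increases by $mV$ and the drift of its last client decreases by $mV$. All other drifts stay the same. A value $x\in A_{i,\ell}$ has the \emph{offset}
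\[
y=iR+g_{i,\ell}+x,\qquad\text{which satisfies}\quad |y-iR|\le Z<R/2 .
\]
Let $D$ be the sum of the $m$ offsets of day~1, and let $H=(q+2)D$. Since $D\ge(1+\dots+m)R\ge(m+1)R$, all offsets lie strictly between $0$ and $D$. We create the following intervals:
\begin{itemize}
\item for each $x\in A_{i,\ell}$ with offset $y$, the interval $[(\ell-1)D+y,\ \ell D+y]$, which belongs to client $i$ and day $\ell$;
\item one \emph{opening} interval $[0,D]$;
\item $2m-1$ copies of the \emph{closing} interval $[(q+1)D,H]$.
\end{itemize}
Let $z_0=0$, $z_m=D$, and $z_h=hR+R/2$ for $0<h<m$. All offsets of client $h$ lie in $(z_{h-1},z_h)$. The checkpoints are $D$, $H$, and the times $\ell D+z_h$ for which $h$ is the last client of a group of night $\ell$. In particular, $D,2D,\ldots,qD$ are checkpoints. The bounds on $n$, $r$, and $H$ are immediate.

We need two formulas. For $S\subseteq\mathcal I$, let $Y_\ell$ be the multiset of offsets of the intervals of day $\ell$ in $S$. For $1\le\ell<q$, only intervals of days $\ell$ and $\ell+1$ meet $(\ell D,(\ell+1)D)$. If $|Y_\ell|=m$, then $\min\{y,z\}=z-(z-y)^+$ gives, for $0\le z\le D$,
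\begin{equation}\label{eq:night}
F_S(\ell D+z)-F_S(\ell D)=\sum_{y\in Y_{\ell+1}}(z-y)^+-\sum_{y\in Y_\ell}(z-y)^+ .
\end{equation}
Suppose moreover that on both days $S$ has exactly one interval of each client $i$, with offsets $y_{i,\ell}$ and $y_{i,\ell+1}$. Let $P_h=\sum_{i\le h}(y_{i,\ell+1}-y_{i,\ell})$. Then
\begin{equation}\label{eq:prefix}
F_S(\ell D+z_h)-F_S(\ell D)=-P_h\qquad\text{for }h=0,\ldots,m.
\end{equation}
For $z\in[z_{h-1},z_h]$, only the two terms of client $h$ in~\eqref{eq:night} contribute a non-constant amount, and their difference is monotone in $z$. So the value of~\eqref{eq:night} lies between $-P_{h-1}$ and $-P_h$.

\smallskip
$(\Rightarrow)$: Given a solution of \DE, let $S$ consist of the intervals of the values $x_{i,\ell}$, the opening interval, and all closing intervals. On $[0,D]$ the function $F_S$ is convex. Since $F_S(0)=0$ and $F_S(D)=D+\sum_i(D-y_{i,1})-mD=0$, it is nonpositive there.

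Now consider a night $\ell$ with $F_S(\ell D)=0$. Each group preserves the sum of its values and the sum of its drifts. Hence $P_h=0$ whenever $h$ is the last client of a group. For any other $h$, the drift contributes $mV$ to $P_h$ and the values contribute at least $-mV$, so $P_h\ge0$. Thus $F_S\le0$ on $[\ell D,(\ell+1)D]$, with equality at the checkpoints. By induction this holds for all nights.

As $P_m=0$ in every night, the offsets of day $q$ sum to $D$. On $[qD,(q+1)D]$ at most $m$ intervals overlap, so $F_S$ is nonincreasing and reaches $D-mD$. On the last period it has slope $m-1$ and returns to $0$ at time $H$. Hence $S$ is tight.

\smallskip
$(\Leftarrow)$: Let $S$ be tight, and let $n_{i,\ell}$ be the number of its intervals that belong to client $i$ and day $\ell$. We first show that $n_{i,\ell}=1$ throughout.

The opening interval and the $m$ intervals of day~1 contribute exactly $mD$ inside $[0,D]$, and no other interval contributes. Since $F_S(D)=0$, all of them are in $S$. For $2\le\ell\le q$, no interval has an endpoint at $\ell D$, so $F_S$ is linear near $\ell D$ with slope $|Y_\ell|-m$. As $F_S$ has a maximum there, we get $|Y_\ell|=m$. Day $q$ has only $m$ intervals. Therefore $n_{i,1}=n_{i,q}=1$ for all $i$.

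For $h\in\{2,\ldots,m\}$ let $\Phi_\ell(h)=\sum_i n_{i,\ell}(h-i)^+$. If $y$ is an offset of client $i$, then $(hR-y)^+$ differs from $R(h-i)^+$ by at most $Z$. So~\eqref{eq:night} with $z=hR$ yields
\[
0\ \ge\ F_S(\ell D+hR)\ \ge\ R\bigl(\Phi_{\ell+1}(h)-\Phi_\ell(h)\bigr)-2mZ .
\]
Since $R>2mZ$ and $\Phi$ is integral, $\Phi_{\ell+1}(h)\le\Phi_\ell(h)$. But $\Phi_q(h)=\Phi_1(h)$, so $\Phi_\ell(h)=\Phi_1(h)$ for all $\ell$. Taking $h=2,\ldots,m$ in turn gives $n_{1,\ell}=\dots=n_{m-1,\ell}=1$. Then $|Y_\ell|=m$ gives $n_{m,\ell}=1$.

Thus $S$ selects one value $x_{i,\ell}$ for each client and day. By~\eqref{eq:prefix} and tightness, $P_h=0$ whenever $h$ is the last client of a group. Hence every group preserves the sum of its offsets. It also preserves the sum of its drifts, and therefore the sum of its values.
\end{proof}

\begin{theorem}\label{thm:core}
The following hold for \TS, even if $r\le n$ and $H$ is bounded by a fixed polynomial in $n$.
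\begin{enumerate}
\item[(i)] It is NP-hard, and XNLP-hard for the parameter $m$.
\item[(ii)] Under ETH, it cannot be solved in $f(m)\,n^{o(m)}$ time for any computable function $f$.
\item[(iii)] Under SETH, it cannot be solved in $O(n^{m-2-\varepsilon})$ time for any fixed $m\ge4$ and $\varepsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:exchange} and~\ref{lem:tight} turn a program that contains a reload into an equivalent instance with $m=b(k+2)$ and $n=O(m^3NL)$. Here $n\ge\max\{m,q,N\}$, so $H$ is polynomial in $n$. All numbers are given by explicit sums of polynomially bounded terms, so the construction can be carried out in logarithmic space. It remains to supply hard programs.

For (i) and (ii) we reduce from \textsc{Chained Multicolored Independent Set}. The input is a graph whose vertices have $k$ colors and are partitioned into a sequence of layers, such that each edge lies within one layer or joins consecutive layers. The question is whether some independent set contains a vertex of every color in every layer. This problem is XNLP-complete for the parameter $k$~\cite{BGNS}. With a single layer it is \textsc{Multicolored Independent Set}, which is NP-hard and has no $f(k)N^{o(k)}$-time algorithm on $N$-vertex graphs under ETH~\cite{Chen,Cygan}.

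We number the vertices $0,\ldots,N-1$ and use two banks, one for the odd layers and one for the even layers. For each layer in turn, the program does the following.
\begin{itemize}
\item It reloads the bank of this layer.
\item For each color $c$, it tests that the $c$th register of this bank holds a vertex of color $c$ from this layer.
\item It considers each edge $uv$ with $u$ in this layer and $v$ in this or the previous layer. If $u$ and $v$ correspond to different registers, it tests that the register for $u$ does not hold $u$ or the register for $v$ does not hold $v$.
\end{itemize}
The program accepts if and only if the independent set exists, and $m=2k+4$.

For (iii) we split the variables of a formula into blocks, as in~\cite{PW}. Let $k=m-2$, and take a CNF formula with $v$ variables and $h$ clauses. We use one bank, whose registers hold the assignments to $k$ blocks of at most $\lceil v/k\rceil$ variables. Thus $N=2^{\lceil v/k\rceil}$. The program reloads once and then tests each clause, where $B_\rho$ consists of the assignments to block $\rho$ that satisfy the clause. The resulting instance has $n=O(Nh)$ and is built in $N(v+h)^{O(1)}$ time. Since $k\ge2$, an $O(n^{k-\varepsilon})$-time algorithm with $\varepsilon\le1$ would decide the formula in $2^{(1-\varepsilon/k)v}(v+h)^{O(1)}$ time.
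\end{proof}

\section{Unit Weights}

In this section we prove our main result and complement it with an algorithm.

\subsection{Hardness Results}

Feasibility provides the inequalities $F_S\le0$ of \TS. We now enforce the equalities at the checkpoints, using nothing but the number of selected jobs.

\begin{theorem}\label{thm:main}
For every fixed $\delta>0$, \PU is strongly NP-hard, even if $\max_jp_j\le(1+\delta)\min_jp_j$. Moreover, statements (i)--(iii) of Theorem~\ref{thm:core} hold for it, even if all numbers are polynomially bounded in $n$.
\end{theorem}

\begin{proof}
We reduce from \TS. Let $c_0=0$ and $\lambda_h=\lceil r/\delta\rceil+h$. Let $\theta$ be the continuous function on $[0,H]$ with $\theta(0)=0$ and slope $\lambda_h$ on $[c_{h-1},c_h]$. For each interval $[u,u+D]\in\mathcal I$ we create a job with
\[
p_j=\theta(u+D)-\theta(u)\qquad\text{and}\qquad d_j=\theta(u+D).
\]
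So the interval of this job is the image of $[u,u+D]$ under $\theta$. We use $m$ machines and set $K=mH/D$. All numbers are polynomially bounded integers. All processing times lie between $\lambda_1D$ and $\lambda_rD\le(1+\delta)\lambda_1D$. The reduction preserves $n$ and $m$, and it can be computed in near-linear time or in logarithmic space.

Fix $S\subseteq\mathcal I$. Let $G$ be the excess function of the corresponding jobs, and write $G_h=G(\theta(c_h))$. Since $\theta$ is linear between checkpoints,
\begin{equation}\label{eq:warp}
G(\theta(u))-G_{h-1}=\lambda_h\bigl(F_S(u)-F_S(c_{h-1})\bigr)\qquad\text{for }u\in[c_{h-1},c_h].
\end{equation}
We set $u=c_h$, divide by $\lambda_h$, and sum over $h$. Using $G_0=0$, we obtain
\begin{equation}\label{eq:abel}
D\,(|S|-K)=F_S(H)=\sum_{h=1}^{r-1}\Bigl(\frac1{\lambda_h}-\frac1{\lambda_{h+1}}\Bigr)G_h+\frac{G_r}{\lambda_r}.
\end{equation}

$(\Rightarrow)$: Let $S$ be tight. By~\eqref{eq:warp} and induction on $h$, we have $G_h=0$ for all $h$ and $G\le0$ on $[0,\theta(H)]$. After $\theta(H)$ the function $G$ decreases. So the jobs are feasible by Lemma~\ref{lem:horn}, and $|S|=K$ by~\eqref{eq:abel}.

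$(\Leftarrow)$: Let the jobs of $S$ be feasible, with $|S|\ge K$. Then $G\le0$ by Lemma~\ref{lem:horn}. The left side of~\eqref{eq:abel} is nonnegative and all coefficients on the right side are positive, so $G_h=0$ for all $h$. Now~\eqref{eq:warp} gives $F_S(c_h)=0$ for all $h$, and $F_S(u)=G(\theta(u))/\lambda_h\le0$ on $[c_{h-1},c_h]$. Hence $S$ is tight.
\end{proof}

The theorem carries over to arbitrary weights and to machines of different speeds, as both contain \PU.

\subsection{Algorithmic Results}

Many intervals of a feasible set may cover the same time. We show that it nevertheless suffices to remember $m-1$ of them. Number the jobs so that $d_1\le\dots\le d_n$. For a set $X$ of jobs, let $p(X)$ be its total processing time, and let $X_{\le j}$ and $X_{>j}$ be its parts with indices at most $j$ and larger than $j$. Let $E(X)$ be the multiset of the $m-1$ smallest values $s_i$ with $i\in X$, or of all these values if there are fewer. Finally, define
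\[
\room(j,E)=m\,d_j-\sum_{s\in E}(d_j-s)^+ .
\]

\begin{lemma}\label{lem:room}
A set $S$ is feasible if and only if $p(S_{\le j})\le\room(j,E(S_{>j}))$ for all $j\in S$.
\end{lemma}

\begin{proof}
For $j\in S$ we have
\begin{equation}\label{eq:deadline}
F_S(d_j)=p(S_{\le j})+\sum_{i\in S_{>j}}(d_j-s_i)^+-m\,d_j\ \ge\ p(S_{\le j})-\room(j,E(S_{>j})),
\end{equation}
with equality if at most $m-1$ jobs $i\in S_{>j}$ satisfy $s_i<d_j$.

$(\Rightarrow)$: This follows from~\eqref{eq:deadline} and Lemma~\ref{lem:horn}.

$(\Leftarrow)$: Suppose that $S$ is infeasible, and let $t$ be the last time at which $F_S$ attains its maximum. Then $F_S(t)>0$, so $t>0$. The slope just after $t$ is negative, so at most $m-1$ jobs of $S$ satisfy $s_i\le t<d_i$. The slope just before $t$ is nonnegative, so at least $m$ jobs of $S$ satisfy $s_i<t\le d_i$. Hence some job of $S$ has deadline $t$. For the last such job $j$, equality holds in~\eqref{eq:deadline}, and so $j$ violates the condition.
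\end{proof}

\begin{theorem}\label{thm:dp}
For fixed $m$, a feasible set of maximum weight can be computed with $O(n^m\sum_jw_j)$ arithmetic operations. In particular, \PU can be solved with $O(n^{m+1})$ operations.
\end{theorem}

\begin{proof}
We use dynamic programming over the jobs in deadline order, as Lawler and Moore~\cite{LawlerMoore} do for one machine, but starting from the last job. Define the \emph{budget} of a set $X$ by $b(\emptyset)=\infty$ and
\[
b(X)=\min_{j\in X}\bigl(\room(j,E(X_{>j}))-p(X_{\le j})\bigr).
\]
By Lemma~\ref{lem:room}, $X$ is feasible if and only if $b(X)\ge0$. If $j$ is smaller than all indices in $X$, then
\begin{equation}\label{eq:budget}
b(X\cup\{j\})=\min\{b(X),\ \room(j,E(X))\}-p_j ,
\end{equation}
and $E(X\cup\{j\})$ is determined by $E(X)$ and $s_j$.

Let $B[j,E,w]$ be the largest budget of a set $X\subseteq\{j,\ldots,n\}$ with $E(X)=E$ and weight $w$, or $-\infty$ if there is no such set. For $j=n+1$ the only finite or positive entry is $B[n+1,\emptyset,0]=\infty$. The right side of~\eqref{eq:budget} is nondecreasing in $b(X)$. So we obtain the entries for $j$ by extending each entry for $j+1$ in two ways, with and without job $j$, and keeping the maxima. The optimum is the largest $w$ for which some $B[1,E,w]$ is nonnegative, and a corresponding set is found by backtracking. There are at most $(n+1)^{m-1}$ multisets $E$, which gives the running time.
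\end{proof}

\begin{corollary}
With numbers encoded in unary, \PU is XNLP-complete for the parameter $m$.
\end{corollary}

\begin{proof}
Hardness is part of Theorem~\ref{thm:main}. For membership, we guess for $j=n,\ldots,1$ whether job $j$ is selected. We store only $E(X)$, $b(X)$, and $|X|$, which are $O(m)$ numbers of logarithmic length, and update the budget by~\eqref{eq:budget}.
\end{proof}

\section{Equal Processing Times}

In this section all jobs have the same length, so we can no longer stretch the time axis. The weights take over this role.

\subsection{Hardness Results}

We allow additional machines in the construction, because we will need them for open shops. Given an instance of \TS and an integer $M$ with $m\le M\le D$, we define an instance $\mathcal J_M$ on $M$ machines. Its jobs have length $D$ and are given by the following intervals:
\begin{itemize}
\item the intervals of $\mathcal I$;
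\item for each $\ell\in\{1,\ldots,H/D\}$, $M-m$ \emph{padding} copies of $[(\ell-1)D,\ell D]$.
\end{itemize}
A job with interval $I$ has weight $\sum_{h=1}^r|I\cap[0,c_h]|$, plus $1$ if it is a padding job. We set
\[
K=MH/D\qquad\text{and}\qquad\Omega=M\sum_{h=1}^rc_h+(M-m)H/D .
\]
Note that $\mathcal J_M$ has at least $K$ jobs.

\begin{lemma}\label{lem:weighted}
$\mathcal J_M$ has a feasible set of weight at least $\Omega$ if and only if the instance of \TS has a solution. Every such set has weight exactly $\Omega$ and contains exactly $K$ jobs.
\end{lemma}

\begin{proof}
Let $S$ be a set of jobs, let $F$ be its excess function for $M$ machines, and let $\pi$ be the number of padding jobs missing from $S$. Then
\[
w(S)=\Omega+\sum_{h=1}^rF(c_h)-\pi .
\]
By Lemma~\ref{lem:horn}, $S$ is feasible with $w(S)\ge\Omega$ if and only if $F\le0$, $F(c_h)=0$ for all $h$, and $\pi=0$. In this case $w(S)=\Omega$, and $F(H)=0$ gives $|S|=K$. If $\pi=0$, then the padding jobs exactly fill $M-m$ machines during $[0,H]$. So on $[0,H]$, the function $F$ equals the excess of $S\cap\mathcal I$ for $m$ machines. The claim follows.
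\end{proof}

The instance $\mathcal J_m$ has the same $n$ and $m$ as the given one, and it can be computed in near-linear time or in logarithmic space. This yields the next result.

\begin{theorem}\label{thm:wu}
\PWU is strongly NP-hard. Moreover, statements (i)--(iii) of Theorem~\ref{thm:core} hold for it, even if all numbers are polynomially bounded in $n$.
\end{theorem}

We now turn to weighted tardiness. The idea is to block the machines for a long time after $H$. A job that is postponed beyond the blocked period then pays an almost fixed penalty, which we can tune through its weight.

\begin{lemma}\label{lem:tardiness}
From $\mathcal J_M$ one can construct an instance of \PWT with $M$ machines and $p=D$, and a threshold $\Theta$, such that the following hold.
\begin{itemize}
\item If $\mathcal J_M$ has a feasible set of weight at least $\Omega$, then some schedule with integer completion times has cost at most $\Theta$.
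\item If some schedule has cost at most $\Theta$, then $\mathcal J_M$ has a feasible set of weight at least $\Omega$.
\end{itemize}
The number of jobs and all numbers are polynomial in $H$ and the number of jobs of $\mathcal J_M$.
\end{lemma}

\begin{proof}
In this proof, let $n$ be the number of jobs of $\mathcal J_M$ and let $\omega$ be their total weight. We may assume that $\Omega\le\omega$, since otherwise we output a trivial no-instance. Set
\[
e=8n(\omega+1)(H+1)+1,\qquad H^*=2H+en^2D,\qquad\kappa=4nH^*,\qquad W=\kappa(\omega+1).
\]
The jobs of $\mathcal J_M$, which we call \emph{original}, keep their deadlines. They receive the new weights
\[
w'_j=W+\Bigl\lceil\frac{Wd_j+\kappa w_j}{H^*-d_j}\Bigr\rceil .
\]
The numerator is at most $W(H+1)$ and the denominator is at least $H^*/2$. Hence
\begin{equation}\label{eq:penalty}
W\le w'_j\le W+e\qquad\text{and}\qquad WH^*+\kappa w_j\ \le\ w'_j(H^*-d_j)\ \le\ WH^*+\kappa w_j+H^* .
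\end{equation}
Let $Q=D\sum_{i=1}^{n-K}\lceil i/M\rceil$. This is the minimum total completion time of $n-K$ jobs of length $D$ on $M$ machines, since preemption does not help for this objective~\cite{McN}. We have $Q\le n^2D$, so $eQ\le H^*$ and $Q+1\le H^*$. The threshold is
\[
\Theta=(n-K)WH^*+WQ+\kappa(\omega-\Omega)+\kappa/2 .
\]
Finally, for each of the deadlines $H+D,H+2D,\ldots,H^*$ we add $M$ \emph{blocking} jobs of length $D$ and weight $\Theta+1$.

\smallskip
$(\Rightarrow)$: Let $S$ be feasible with $w(S)\ge\Omega$. By Lemma~\ref{lem:weighted}, $|S|=K$. We process $S$ on time within $[0,H]$ as in Lemma~\ref{lem:horn}(c), and the blocking jobs on time within $[H,H^*]$. The other $n-K$ jobs follow in batches of $M$. By~\eqref{eq:penalty}, the cost is at most
\[
(n-K)WH^*+\kappa(\omega-\Omega)+nH^*+(W+e)Q .
\]
This is at most $\Theta$, because $nH^*+eQ\le2nH^*=\kappa/2$.

\smallskip
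$(\Leftarrow)$: Consider a schedule of cost at most $\Theta$. The total tardiness $\varphi$ of the blocking jobs is less than $1$. These jobs receive at least $M(H^*-H)-\varphi$ units of processing before $H^*$, so the original jobs receive at most $KD+\varphi$ units. Let $S$ be the set of original jobs completed by $H^*$. Then $|S|\le K$. By~\eqref{eq:penalty}, each original job $j\notin S$ costs at least
\[
WH^*+\kappa w_j+W(C_j-H^*).
\]
If $|S|<K$, then the cost is at least $(n-K+1)WH^*\ge(n-K)WH^*+WQ+W>\Theta$. So $|S|=K$.

Each of the other $n-K$ original jobs therefore still needs at least $D-\varphi$ units at time $H^*$. Hence their values $C_j-H^*$ sum to at least $(1-\varphi/D)Q\ge Q-\varphi Q$. The blocking jobs cost $(\Theta+1)\varphi\ge WQ\varphi$. Adding everything up, we get
\[
\Theta\ \ge\ W\sum_{j\in S}T_j+(n-K)WH^*+WQ+\kappa(\omega-w(S)),
\]
that is, $W\sum_{j\in S}T_j\le\kappa\,(w(S)-\Omega+1/2)$. It follows that $w(S)\ge\Omega$ and $\sum_{j\in S}T_j<1$.

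Each $j\in S$ receives at least $|I_j\cap[0,t]|-T_j$ units of processing before time $t$. So the excess of $S$ for $M$ machines is always less than $1$. It is integral at integer times and linear in between, and thus it is nonpositive. By Lemma~\ref{lem:horn}, $S$ is feasible.
\end{proof}

For $M=m$ this is a logarithmic-space reduction that preserves the number of machines.

\begin{theorem}\label{thm:wt}
\PWT is strongly NP-hard. Moreover, statements (i) and (ii) of Theorem~\ref{thm:core} hold for it, even if all numbers are polynomially bounded in $n$.
\end{theorem}

\subsection{Algorithmic Result}

For equal processing times, we can remove the dependence on the weights from Theorem~\ref{thm:dp}.

\begin{theorem}
For fixed $m$, \PWU can be solved with $O(n^{m+1})$ arithmetic operations.
\end{theorem}

\begin{proof}
The condition of Lemma~\ref{lem:room} now reads $p\,|S_{\le j}|\le\room(j,E(S_{>j}))$. We search for a maximum-weight path in an acyclic graph with vertices $(j,E,c)$, where $E$ stands for $E(S_{>j})$ and $c$ for $|S_{\le j}|$. Skipping job $j$ leads to $(j-1,E,c)$. Selecting it is allowed if $c\ge1$ and $pc\le\room(j,E)$. This earns $w_j$ and leads to $(j-1,E',c-1)$, where $E'$ consists of the $m-1$ smallest values among $E$ and $s_j$. The paths from a vertex $(n,\emptyset,c)$ to a vertex $(0,E,0)$ correspond exactly to the feasible sets. The graph has $O(n^{m+1})$ vertices, each with at most two outgoing arcs.
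\end{proof}

\section{Unit-Time Open Shops}

A unit-time open shop with $M$ machines behaves like $M$ identical machines with preemptive jobs of length $M$. This correspondence is due to Brucker et al.~\cite{BJJ}. It cannot be applied to hardness proofs that need exponentially long jobs, but our jobs have polynomial length.

\begin{theorem}
\OWU and \OWT are strongly NP-hard.
\end{theorem}

\begin{proof}
We reduce from \TS and choose $M=D$, which is polynomially bounded by Theorem~\ref{thm:core}. In $\mathcal J_M$ and in the instance of Lemma~\ref{lem:tardiness}, every job then has length $M$. We replace each job by one with a unit operation on each of the $M$ machines, keeping its deadline and weight.

Every open shop schedule is a preemptive schedule of the old jobs with the same completion times. Conversely, suppose that a set of old jobs has a preemptive schedule meeting given integer deadlines. By Lemma~\ref{lem:horn}(c), each job can be given $M$ distinct slots before its deadline, with at most $M$ jobs per slot. The bipartite graph between jobs and their slots has maximum degree $M$. By K\H{o}nig's theorem it has a proper edge coloring with $M$ colors. Reading colors as machines, each job visits each machine once, and no machine is used twice in a slot. This is an open shop schedule meeting the same deadlines.

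In particular, the feasible sets of the two models coincide, so the first claim follows from Lemma~\ref{lem:weighted}. The second claim follows from Lemma~\ref{lem:tardiness}, where we take the integer completion times as the deadlines in the conversion.
\end{proof}

\section{Conclusion}

We have shown that preemptively minimizing the number of tardy jobs on identical machines is strongly NP-hard, and that under SETH the best exponent for fixed $m\ge4$ lies between $m-2$ and $m+1$. The same simulation of clients and days proves four weighted problems with equal-length jobs strongly NP-hard.

Several questions remain. The first is to close the gap in the exponent. It would also be interesting to know whether $n^{m+O(1)}$ time suffices for machines of different speeds. Our reduction for weighted tardiness needs many machines and does not settle \PWT for fixed $m$. Finally, we do not know whether stretching the time axis can also replace the weights in that reduction, which would show that $P|\mathrm{pmtn}|\sum T_j$ is strongly NP-hard.

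\begin{thebibliography}{99}

\bibitem{TenNotes} P.~Baptiste, P.~Brucker, S.~Knust, and V.~G. Timkovsky. Ten notes on equal-processing-time scheduling. \emph{4OR}, 2:111--127, 2004.

\bibitem{BGNS} H.~L. Bodlaender, C.~Groenland, J.~Nederlof, and C.~M.~F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. In \emph{Proc.\ 62nd FOCS}, 2021.

\bibitem{BDW} K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.

\bibitem{BJJ} P.~Brucker, B.~Jurisch, and M.~Jurisch. Open shop problems with unit time operations. \emph{Zeitschrift f\"ur Operations Research}, 37:59--73, 1993.

\bibitem{BJTW} P.~Brucker, B.~Jurisch, T.~Tautenhahn, and F.~Werner. Scheduling unit time open shops to minimize the weighted number of late jobs. \emph{Operations Research Letters}, 14:245--250, 1993.

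\bibitem{BK} P.~Brucker and S.~A. Kravchenko. Preemption can make parallel machine scheduling problems hard. Osnabr\"ucker Schriften zur Mathematik, Reihe~P, 1999.

\bibitem{Chen} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{Journal of Computer and System Sciences}, 72:1346--1367, 2006.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{Graham} R.~L. Graham, E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan. Optimization and approximation in deterministic sequencing and scheduling: a survey. \emph{Annals of Discrete Mathematics}, 5:287--326, 1979.

\bibitem{Equitable} K.~Heeger, D.~Hermelin, G.~B. Mertzios, H.~Molter, R.~Niedermeier, and D.~Shabtay. Equitable scheduling on a single machine. In \emph{Proc.\ 35th AAAI}, 2021.

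\bibitem{HM} K.~Heeger and H.~Molter. Minimizing the number of tardy jobs with uniform processing times on parallel machines. In \emph{Proc.\ 42nd STACS}, 2025.

\bibitem{Horn} W.~A. Horn. Some simple scheduling algorithms. \emph{Naval Research Logistics Quarterly}, 21:177--185, 1974.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{Journal of Computer and System Sciences}, 62:367--375, 2001.

\bibitem{Kravchenko} S.~A. Kravchenko. On the complexity of minimizing the number of late jobs in unit time open shop. \emph{Discrete Applied Mathematics}, 100:127--132, 2000.

\bibitem{Lawler79} E.~L. Lawler. Preemptive scheduling of uniform parallel machines to minimize the weighted number of late jobs. Report BW~105, Mathematisch Centrum, Amsterdam, 1979.

\bibitem{Lawler83} E.~L. Lawler. Recent results in the theory of machine scheduling. In \emph{Mathematical Programming: The State of the Art}, pages 202--234. Springer, 1983.

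\bibitem{LM} E.~L. Lawler and C.~U. Martel. Preemptive scheduling of two uniform machines to minimize the number of late jobs. \emph{Operations Research}, 37:314--318, 1989.

\bibitem{LawlerMoore} E.~L. Lawler and J.~M. Moore. A functional equation and its application to resource allocation and sequencing problems. \emph{Management Science}, 16:77--84, 1969.

\bibitem{LB} C.~Y. Liu and R.~L. Bulfin. Scheduling open shops with unit execution times to minimize functions of due dates. \emph{Operations Research}, 36:553--559, 1988.

\bibitem{McN} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Management Science}, 6:1--12, 1959.

\bibitem{MB} M.~Mnich and R.~van Bevern. Parameterized complexity of machine scheduling: 15 open problems. \emph{Computers \& Operations Research}, 100:254--261, 2018.

\bibitem{Moore} J.~M. Moore. An $n$ job, one machine sequencing algorithm for minimizing the number of late jobs. \emph{Management Science}, 15:102--109, 1968.

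\bibitem{PW} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. In \emph{Proc.\ 21st SODA}, 2010.

\bibitem{Sitters} R.~Sitters. Complexity of preemptive minsum scheduling on unrelated parallel machines. \emph{Journal of Algorithms}, 57:37--48, 2005.

\end{thebibliography}

\end{document}
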